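\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[a4paper,total={16cm,24cm}]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\vol}{\operatorname{Vol}}

\title{A short proof of the fractal Weyl law\\ for Ruelle resonances of Anosov flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

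\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a smooth Anosov vector field on a closed manifold of dimension $n+1$ and let $V$ be a smooth complex potential. Faure and Tsujii proved that $A=-X+V$ has $O(\langle\omega\rangle^{n/(1+\beta_0)})$ Ruelle resonances in the region $\re z>\gamma$, $\im z\in[\omega,\omega+1]$, where $\beta_0$ is the H\"older exponent of $E_u\oplus E_s$. We give a short and elementary proof of this bound. The manifold is cut into flow boxes of transverse size $\langle\omega\rangle^{-1/(1+\beta_0)}$, on which the large frequency $\omega$ can be removed by an affine phase. A Lasota--Yorke inequality then holds uniformly in $\omega$, and a comparison of volumes shows that there are at most a constant number of resonances per box. No pseudo-differential calculus, wave packet transform or Fredholm determinant is needed.
\end{abstract}

{\renewcommand{\thefootnote}{}\footnotetext{Mathematics Subject Classification: 37D20, 37C30, 47B06. Keywords: transfer operator; Ruelle resonances; fractal Weyl law; Lasota--Yorke inequality.}}

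\tableofcontents

\section{Introduction}

\subsection*{Anosov flows and their resonances}

An Anosov flow $\phi^t$ with generator $X$ on a closed manifold $M$, together with a potential $V$, acts on functions through the \emph{transfer operators} $\cL^t=e^{tA}$, $A=-X+V$. On suitable spaces of distributions the generator $A$ has discrete spectrum in any prescribed right half-plane \cite{BL,FS}. The eigenvalues, known as \emph{Ruelle resonances}, are the poles of the Laplace transforms of correlation functions.

This paper is about the number of resonances near a large frequency $\omega=\im z$. The fractal Weyl law of Faure and Tsujii \cite{FT} bounds this number in terms of the regularity of $E_u\oplus E_s$. Their proof builds a wave packet calculus for an adapted metric on $T^*M$, with continuity, composition and Egorov theorems. It then constructs an escape function that varies slowly for this metric, inverts a perturbation of $z-A$ in three regions of phase space, and applies Jensen's formula to a determinant. Our purpose is to prove the same bound without these tools. The other results of \cite{FT}, on wave front sets and on the group property of $\cL^t$, are not considered here.

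\subsection*{Analysis on boxes that depend on the frequency}

One function space serves for all frequencies in \cite{FT}. For counting it is enough to have one space for each $\omega$, provided the estimates are uniform. The proof has three steps.

\begin{enumerate}
\item We cover $M$ by $J=O(\delta^{-n})$ flow boxes of transverse size $\delta\asymp\langle\omega\rangle^{-1/(1+\beta_0)}$. On each box we factor out an affine phase and rescale to unit size. The transfer operator, averaged in time against $e^{-i\omega t}$, becomes a $J\times J$ matrix of operators whose data are bounded in $C^\infty$ uniformly in $\omega$ (Lemmas \ref{lem:phase} and \ref{lem:K}).
\item On each box we measure the Fourier transform on the superlevel sets of an explicit, discontinuous escape function. Plancherel's theorem and integration by parts give a Lasota--Yorke inequality with constants independent of $\omega$ (Theorem \ref{thm:LY}).
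\item It follows that the image of the unit ball is covered by $e^{O(J)}$ small balls. Comparing volumes in the space of resonant states, we find that its dimension is $O(J)$ (Section \ref{sec:proof}).
\end{enumerate}

Several of these ideas are borrowed. The scale $\delta$ is the one found in \cite{FT}. Guillop\'e, Lin and Zworski \cite{GLZ} used domains that shrink with the spectral parameter to prove a fractal Weyl bound for Schottky groups. Norms of positive and negative order in complementary Fourier cones, estimated by non-stationary phase, are due to Baladi and Tsujii \cite{BT}, and their reading in terms of escape functions comes from \cite{FRS,FS}. Smoothing along the flow by an average in time is a standard device; in \cite{BL} the average is the resolvent. The passage from a Lasota--Yorke inequality to a covering is Hennion's \cite{Hen}. The volume argument is that of Carl and Triebel \cite{CT}; see \cite{Han} for eigenvalue counting by entropy numbers. What we add is the uniform reduction in step 1 for a general Anosov flow, together with a norm for which steps 2 and 3 take only a few lines.

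\section{Results}

We write $n=\dim M-1$ and $\langle\omega\rangle=(1+|\omega|^2)^{1/2}$. The following known statement is recalled only because it defines the objects that we count.

\begin{thm}[Discrete spectrum \cite{BL,FS}, see also {\cite[Theorem 2.1]{FT}}]\label{thm:discrete}
Let $X$ be a smooth Anosov vector field on a closed manifold $M$, let $V\in C^\infty(M;\C)$ and $\gamma\in\R$. There is a Hilbert space $\mathcal H$ with continuous inclusions $C^\infty(M)\subset\mathcal H\subset\mathcal D'(M)$, the first one dense, on which $(\cL^t)_{t\ge0}$ is a strongly continuous semi-group. The spectrum of its generator $A=-X+V$ in $\{\re z>\gamma\}$ consists of isolated eigenvalues of finite algebraic multiplicity. These eigenvalues $z$ and their generalized eigenspaces $\mathcal E_z$ do not depend on $\mathcal H$.
\end{thm}

We denote by $\sigma_+(A)$ the set of all these eigenvalues, as $\gamma$ ranges over $\R$. The multiplicity of a resonance $z$ is $\dim\mathcal E_z$.

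\subsection{Upper bound for the number of resonances}

\begin{thm}[Fractal Weyl law {\cite[Theorem 2.3]{FT}}]\label{thm:weyl}
Let $X$ be a smooth Anosov vector field on a closed manifold $M$ and let $V\in C^\infty(M;\C)$. Suppose that $E_u\oplus E_s$ is H\"older continuous with exponent $\beta_0\in(0,1]$. For every $\gamma\in\R$ there is $C>0$ such that, counting with multiplicities,
\begin{equation}\label{eq:weyl}
\sharp\left\{z\in\sigma_+(A);\ \re z>\gamma,\ \im z\in[\omega,\omega+1]\right\}\le C\langle\omega\rangle^{\frac{n}{1+\beta_0}}\qquad\text{for all }\omega\in\R.
\end{equation}
\end{thm}

The proof occupies Sections \ref{sec:boxes} and \ref{sec:proof}. Bounds of this type go back to Sj\"ostrand \cite{Sj} in scattering theory. For hyperbolic flows, the related results are the following.
\begin{itemize}
\item Faure and Sj\"ostrand \cite{FS} bounded the density by $o(\langle\omega\rangle^n)$ for any Anosov flow, on average over windows of width $\langle\omega\rangle^{1/2}$.
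\item Datchev, Dyatlov and Zworski \cite{DDZ} proved \eqref{eq:weyl} for contact flows, where $\beta_0=1$. The exponent $n/2$ is attained, for example, by geodesic flows of hyperbolic surfaces.
\item Jin and Tao \cite{JT} obtained polynomial bounds in strips for Axiom A flows with strong transversality. J\'ez\'equel \cite{Jez} counts resonances of Gevrey flows in large discs, using maps between transverse sections.
\end{itemize}
We know of no proof of \eqref{eq:weyl} for general $\beta_0$ other than that of \cite{FT}.

\subsubsection{Heuristic origin of the exponent}

Let $\sA$ be the invariant one form with kernel $E_u\oplus E_s$ and $\sA(X)=1$. A resonant state of frequency $\omega$ would like to oscillate as $e^{-i\omega S}$ with $dS=\sA$. In general no such function $S$ exists. On a flow box of transverse size $\delta$, however, we can solve $XS=1$ and $dS=\sA+O(\delta^{\beta_0})$. Two such solutions differ by a constant plus $O(\delta^{1+\beta_0})$, so the choice of $S$ is immaterial once $|\omega|\delta^{1+\beta_0}\le1$. At this scale the problem looks like one at bounded frequency on a manifold of volume $\delta^{-n}$, and we expect $O(\delta^{-n})$ resonances.

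\section{Anosov vector field}

\subsection{Hyperbolicity and the Anosov one form}

Fix a Riemannian metric on $M$. The Anosov property says that there is a continuous invariant splitting $TM=E_u\oplus E_s\oplus\R X$ such that $d\phi^{-t}|_{E_u}$ and $d\phi^t|_{E_s}$ decay exponentially as $t\to+\infty$. A covector $\xi$ with $\xi(X)=0$ splits as $\xi=\xi_u+\xi_s$, with
\[
\xi_u\in E_u^*:=(E_u\oplus\R X)^\perp,\qquad \xi_s\in E_s^*:=(E_s\oplus\R X)^\perp .
\]
Let $\tilde\phi^t\xi:=\xi\circ d\phi^{-t}$ be the lifted flow. We fix once and for all $t_0>0$ such that
\begin{equation}\label{eq:hyp}
|(\tilde\phi^{t_0}\xi)_u|\ge4|\xi_u|,\qquad|(\tilde\phi^{t_0}\xi)_s|\le\tfrac14|\xi_s| .
\end{equation}
The \emph{Anosov one form} $\sA$ is given by $\sA(X)=1$ and $\ker\sA=E_u\oplus E_s$. It is invariant under the flow and $\beta_0$-H\"older. Of $E_u$ and $E_s$ separately we use only their continuity.

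\subsection{Transfer operator and resolvent}

The transfer operator acts on $C^\infty(M)$ and on $\mathcal D'(M)$ by
\[
\cL^tu=e^{V_t}\cdot u\circ\phi^{-t},\qquad V_t:=\int_0^tV\circ\phi^{-t'}dt' .
\]
On each Sobolev space $H^r(M)$ its norm grows at most exponentially in $t$. For $f\in C^\infty(M)$ and $\re z$ large, depending on $r$, we therefore have
\begin{equation}\label{eq:res}
(z-A)^{-1}f=\int_0^\infty e^{-tz}\cL^tf\,dt\ \in H^r(M).
\end{equation}
By Theorem \ref{thm:discrete} the left side is meromorphic in $z$ with values in $\mathcal D'(M)$. Its residue at a resonance $z_0$ is the spectral projection of $f$ onto $\mathcal E_{z_0}$. Since $C^\infty(M)$ is dense in $\mathcal H$ and $\mathcal E_{z_0}$ has finite dimension,
\begin{equation}\label{eq:Ez}
\mathcal E_{z_0}=\left\{\operatorname{Res}_{z=z_0}(z-A)^{-1}f;\ f\in C^\infty(M)\right\}.
\end{equation}

\section{Analysis on boxes adapted to the frequency}\label{sec:boxes}

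Let $\omega\in\R$. We use a small parameter $\ell\in(0,\frac12)$, independent of $\omega$, which is fixed for good in Lemma \ref{lem:decay}. Set
\begin{equation}\label{eq:delta}
\delta:=\ell\,\langle\omega\rangle^{-\frac1{1+\beta_0}},\qquad\text{so that}\qquad\delta\le\ell,\quad|\omega|\,\delta^{1+\beta_0}\le1 .
\end{equation}
\emph{No constant below depends on $\omega$ or on the indices of the boxes.} Constants written $C$ may depend on $\ell$, and those implied by $O(\cdot)$ do not. Dependence on the order $r$ introduced in Section \ref{sec:space} is always shown by a subscript.

\subsection{Flow box coordinates}

Take a finite atlas of flow boxes $U_a$. Each is identified with the product of a ball and an interval in $\R^n_x\times\R_\tau$, in such a way that $X=\partial_\tau$. Take a partition of unity $\psi_a\in C_0^\infty(U_a)$ and compact neighborhoods $U'_a\subset U_a$ of $\supp\psi_a$. By invariance of $\sA$, on $U_a$ we have
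\[
\sA=d\tau+\alpha_a(x)\cdot dx ,
\]
where $\alpha_a$ does not depend on $\tau$ and is $\beta_0$-H\"older on compact sets.

Let $Q:=[-1,1]^n\times[-\ell,\ell]$. Choose a smooth function $\chi$, supported in the interior of $Q$, whose translates by $\Z^n\times\ell\Z$ sum to $1$. An index $j$ consists of a chart $a$ and a lattice point $(x_j,\tau_j)\in\delta\Z^n\times\ell\Z$ such that the box
\[
B_j:=\iota_j(Q),\qquad\iota_j(y,\tau):=(x_j+\delta y,\ \tau_j+\tau),
\]
meets $\supp\psi_a$. For small $\ell$ we have $B_j\subset U'_a$. The number $J$ of indices satisfies
\begin{equation}\label{eq:J}
J\le C\delta^{-n}.
\end{equation}
The functions $\chi_j:=\psi_a\cdot\chi\circ\iota_j^{-1}$ form a partition of unity on $M$. To the box $B_j$ we attach the affine phase
\[
S_j(x,\tau):=\tau-\tau_j+\alpha_a(x_j)\cdot(x-x_j)\qquad\text{on }U_a .
\]

\subsection{The flow in rescaled coordinates}

Let $I:=[t_0,t_0+\ell]$. We write $k\to j$ if $\phi^{-t}(B_j)$ meets $B_k$ for some $t\in I$. Suppose that this holds, and let $a,b$ be the charts of $j,k$. The set $\bigcup_{t\in I}\phi^{-t}(B_j)$ has diameter $O(\ell)$, so it lies in $U'_b$ when $\ell$ is small. Since $X=\partial_\tau$ in both charts and $B_j\times I$ is convex,
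\begin{equation}\label{eq:flow}
\phi^{-t}(x,\tau)=\big(f(x),\ \tau-t+h(x)\big)\qquad\text{for }(x,\tau)\in B_j,\ t\in I .
\end{equation}
By compactness, each derivative of $f$ and $h$ is $O(1)$, and so is $(df)^{-1}$. As $\phi^{-t}(B_j)$ meets $B_k$ for some $t\in I$, we have on all of $B_j\times I$
\begin{equation}\label{eq:close}
f(x)-x_k=O(\delta),\qquad\tau-t+h(x)-\tau_k=O(\ell).
\end{equation}
In particular, \emph{for each $j$ there are $O(1)$ indices $k$ with $k\to j$.}

The rescaled map $\Phi_t:=\iota_k^{-1}\circ\phi^{-t}\circ\iota_j$ is injective on $Q$ and reads
\[
\Phi_t(y,\tau)=\big(F(y),\ \tau-t+g(y)\big),
\]
with $F(y)=\delta^{-1}(f(x_j+\delta y)-x_k)$ and $g(y)=h(x_j+\delta y)+\tau_j-\tau_k$. The maps $F$ and $g$ are uniformly bounded in $C^\infty([-1,1]^n)$, and $dF(y)=df(x_j+\delta y)$.

The next lemma is the only place where the H\"older exponent enters the estimates.

\begin{lem}[The frequency disappears]\label{lem:phase}
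If $k\to j$, the function $\Theta:=(S_j-t-S_k\circ\phi^{-t})\circ\iota_j$ on $Q\times I$ depends only on $y$, and $|\partial_y^\nu e^{i\omega\Theta}|\le C_\nu$ for every multi-index $\nu$.
\end{lem}

\begin{proof}
With $x=x_j+\delta y$, Eq.~\eqref{eq:flow} gives
\[
\Theta=\alpha_a(x_j)\cdot x-h(x)-\alpha_b(x_k)\cdot f(x)+\text{constant}.
\]
The invariance $(\phi^{-t})^*\sA=\sA$ reads $\alpha_a(x)=\nabla h(x)+df(x)^T\alpha_b(f(x))$. Hence
\[
\nabla_y\Theta=\delta\Big(\alpha_a(x_j)-\alpha_a(x)-df(x)^T\big(\alpha_b(x_k)-\alpha_b(f(x))\big)\Big)\underset{\eqref{eq:close}}{=}O(\delta^{1+\beta_0}).
\]
A derivative of $\Theta$ of order $|\nu|\ge2$ is $O(\delta^{|\nu|})$, hence also $O(\delta^{1+\beta_0})$. By \eqref{eq:delta}, all derivatives of positive order of the real function $\omega\Theta$ are uniformly bounded.
\end{proof}

\subsection{Escape function}

For $\eta\in\R^n$ the covector $\eta\cdot dx$ at the center of $B_j$ annihilates $X$. Let $|\eta|_j^u$ and $|\eta|_j^s$ be the lengths of its components in $E_u^*$ and $E_s^*$. The norm $|\eta|_j:=\max(|\eta|^u_j,|\eta|^s_j)$ is uniformly equivalent to the Euclidean norm $|\eta|$.

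\begin{defn}[Escape function]
We set
\[
W_j(\eta):=\begin{cases}\max(1,|\eta|_j)&\text{if }|\eta|^s_j\ge|\eta|^u_j,\\[2pt]\max(1,|\eta|_j)^{-1}&\text{if }|\eta|^s_j<|\eta|^u_j.\end{cases}
\]
\end{defn}

Clearly
\begin{equation}\label{eq:W}
C^{-1}\langle\eta\rangle^{-1}\le W_j(\eta)\le C\langle\eta\rangle .
\end{equation}

\begin{lem}[Decay property]\label{lem:decay}
There are $c,c'>0$ such that the following holds for $\ell$ small enough. Let $k\to j$, $y\in[-1,1]^n$ and $\eta,\eta'\in\R^n$ satisfy
\[
|\eta|+|\eta'|\ge c',\qquad|\eta-dF(y)^T\eta'|\le c\,(|\eta|+|\eta'|).
\]
Then $W_j(\eta)\le\frac12W_k(\eta')$.
\end{lem}

\begin{proof}
Since $dF^{\pm1}=O(1)$, the lengths $|\eta|$ and $|\eta'|$ are comparable when $c$ is small. Let $m=\iota_j(y,0)$. By \eqref{eq:flow}, $\tilde\phi^{t_0}$ maps the covector $\eta'\cdot dx$ at $\phi^{-t_0}(m)$ to the covector $(dF(y)^T\eta')\cdot dx$ at $m$. These two points are within $O(\ell)$ of the centers of $B_k$ and $B_j$ respectively. So \eqref{eq:hyp} and the uniform continuity of the splitting give
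\[
|\eta|^u_j\ge4|\eta'|^u_k-e,\qquad|\eta|^s_j\le\tfrac14|\eta'|^s_k+e,
\]
where $e/|\eta|$ tends to $0$ uniformly as $c,\ell\to0$. Take $c$ and $\ell$ so small that $e\le\frac1{10}\min(|\eta|_j,|\eta'|_k)$, and $c'$ so large that this minimum is at least $2$. There are three cases.
\begin{enumerate}
\item If $|\eta|_j^s\ge|\eta|_j^u$, then $|\eta'|^s_k\ge3|\eta|_j$ and $|\eta'|^u_k\le|\eta|_j$. Thus $W_k(\eta')=|\eta'|_k^s\ge3W_j(\eta)$.
\item If $|\eta|_j^s<|\eta|_j^u$ and $|\eta'|_k^s<|\eta'|_k^u$, then $|\eta|_j\ge3|\eta'|_k$. Thus $W_j(\eta)\le\frac13W_k(\eta')$.
\item If $|\eta|_j^s<|\eta|_j^u$ and $|\eta'|_k^s\ge|\eta'|_k^u$, then $W_j(\eta)\le\frac12$ and $W_k(\eta')\ge1$.\qedhere
\end{enumerate}
\end{proof}

From now on $\ell$ is fixed.

\subsection{The Banach space $\cB$}\label{sec:space}

A distribution $u\in\mathcal D'(M)$ is described by its pieces
\begin{equation}\label{eq:pieces}
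u_j:=\big(e^{i\omega S_j}\chi_ju\big)\circ\iota_j,\qquad u=\sum_ke^{-i\omega S_k}\cdot u_k\circ\iota_k^{-1}.
\end{equation}
Each $u_j$ is a distribution on $\R^{n+1}$ supported in $Q$. Its unitary Fourier transform $\hat u_j(\zeta)$, $\zeta=(\eta,\sigma)\in\R^n\times\R$, is a smooth function of polynomial growth. We regard $W_j$ as a function of $\zeta$ that does not depend on $\sigma$.

\begin{defn}[The space $\cB$]
For an integer $r\ge1$, let $\cB$ be the space of $u\in\mathcal D'(M)$ for which
\[
\|u\|:=\max_j\ \sup_{R>0}\ R^r\,\|\hat u_j\|_{L^2(\{W_j\ge R\})}
\]
is finite. We also use the weak norm $\|u\|_w:=\max_j\|u_j\|_{H^{-r-2}(\R^{n+1})}$.
\end{defn}

\begin{lem}\label{lem:space}
$\cB$ is a Banach space with continuous inclusions $H^r(M)\subset\cB\subset\mathcal D'(M)$, and
\begin{equation}\label{eq:sob}
\|u_j\|_{H^{-r-1}(\R^{n+1})}\le C_r\|u\|\qquad\text{for all }j .
\end{equation}
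\end{lem}

\begin{proof}
By \eqref{eq:W}, the ball $\{\langle\zeta\rangle\le2^p\}$ lies in $\{W_j\ge2^{-p}/C\}$. The $L^2$ norm of $\hat u_j$ on this ball is therefore at most $C_r2^{pr}\|u\|$. Summing over dyadic shells gives \eqref{eq:sob}, and then \eqref{eq:pieces} gives the inclusion in $\mathcal D'(M)$. The other half of \eqref{eq:W} gives $\|u\|\le C_r\max_j\|u_j\|_{H^r}$. Finally, a Cauchy sequence in $\cB$ converges in $\mathcal D'(M)$ by \eqref{eq:sob}. The Fourier transforms of its pieces then converge pointwise, and Fatou's lemma shows that it converges in $\cB$.
\end{proof}

\subsection{Properties of the averaged transfer operator}

Fix a smooth function $\theta\ge0$ on $\R$, supported in the interior of $I$, with $\int\theta=1$. Define
\[
\cG:=\int\theta(t)\,e^{-i\omega t}\cL^t\,dt\quad:\mathcal D'(M)\to\mathcal D'(M).
\]

\begin{lem}[Matrix elements of $\cG$]\label{lem:K}
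We have $(\cG u)_j=\sum_{k\to j}K_{jk}u_k$, where the operators $K_{jk}$ on $\mathcal S'(\R^{n+1})$ do not depend on $r$ and have the following properties.
\begin{enumerate}
\item $\|K_{jk}\|_{L^2\to L^2}\le C$.
\item If $\hat v$ is a measurable function of polynomial growth, then
\[
\widehat{K_{jk}v}(\zeta)=\int\hat K_{jk}(\zeta,\zeta')\,\hat v(\zeta')\,d\zeta',
\]
and for every $N$ the kernel satisfies
\begin{equation}\label{eq:kernel}
|\hat K_{jk}(\zeta,\zeta')|\le C_N\langle\zeta\rangle^{-N}\langle\zeta'\rangle^{-N}\qquad\text{whenever }W_j(\eta)>\tfrac12W_k(\eta').
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Inserting \eqref{eq:pieces} into $\cG u$ gives the decomposition, with
\[
K_{jk}v:=\int b_t\cdot v\circ\Phi_t\,dt,\qquad b_t:=\theta(t)\,e^{i\omega\Theta}\cdot(\chi_je^{V_t})\circ\iota_j .
\]
By Lemma \ref{lem:phase}, $b_t(y,\tau)$ is bounded in $C^\infty$ as a function of $(y,\tau,t)$, uniformly in $\omega,j,k$. It is supported in the interior of $Q\times I$. The map $\Phi_t$ is injective and its Jacobian $|\det dF|$ is bounded below. Claim 1 follows by a change of variables and Minkowski's inequality.

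For claim 2, replace $t$ by the variable $\tau'=\tau-t+g(y)$. For smooth $v$ this gives
\[
K_{jk}v(y,\tau)=\int b(y,\tau,\tau')\,v(F(y),\tau')\,d\tau',\qquad b(y,\tau,\tau'):=b_{\tau-\tau'+g(y)}(y,\tau).
\]
The function $b$ is again uniformly bounded in $C^\infty$, and is supported in a fixed compact set. Hence
\[
\hat K_{jk}(\zeta,\zeta')=(2\pi)^{-n-1}\int e^{i(\eta'\cdot F(y)-\eta\cdot y)}\,e^{i(\sigma'\tau'-\sigma\tau)}\,b(y,\tau,\tau')\,dy\,d\tau\,d\tau' .
\]
For fixed $\zeta$ this is a Schwartz function of $\zeta'$, because the transpose of $K_{jk}$ maps $C^\infty$ to $C_0^\infty$. So the integral formula extends by duality to the stated class of $v$.

Integration by parts in $\tau$ and $\tau'$ gains the factor $\langle\sigma\rangle^{-N}\langle\sigma'\rangle^{-N}$. This proves \eqref{eq:kernel} when $|\eta|+|\eta'|<c'$. Otherwise, if $W_j(\eta)>\frac12W_k(\eta')$, Lemma \ref{lem:decay} shows that
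\[
\big|\nabla_y(\eta'\cdot F(y)-\eta\cdot y)\big|>c\,(|\eta|+|\eta'|)\qquad\text{for all }y\in[-1,1]^n .
\]
The phase divided by $|\eta|+|\eta'|$ is uniformly bounded in $C^\infty$. Repeated integration by parts in $y$ (non-stationary phase, \cite[Theorem 7.7.1]{Ho}) thus gains the further factor $(|\eta|+|\eta'|)^{-N}$. Since $N$ is arbitrary, \eqref{eq:kernel} follows.
\end{proof}

\begin{thm}[Uniform Lasota--Yorke inequality]\label{thm:LY}
There is a constant $C_0$, independent of $r$ and $\omega$, and for each $r$ a constant $C_r$, independent of $\omega$, such that
\begin{equation}\label{eq:LY}
\|\cG u\|\le C_02^{-r}\|u\|+C_r\|u\|_w\qquad\text{for all }u\in\cB .
\end{equation}
In particular $\cG$ is bounded on $\cB$.
\end{thm}

\begin{proof}
Fix $j$, $R>0$ and $k\to j$. Split $u_k=v+v'$, where $\hat v$ is the restriction of $\hat u_k$ to $\{W_k\ge2R\}$ and $\hat v'$ is its restriction to $\{W_k<2R\}$. By the definition of the norm, $\|v\|_{L^2}\le(2R)^{-r}\|u\|$. So claim 1 of Lemma \ref{lem:K} gives
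\[
R^r\|K_{jk}v\|_{L^2}\le C\,2^{-r}\|u\| .
\]
If $W_j(\eta)\ge R$ and $W_k(\eta')<2R$, then \eqref{eq:kernel} applies, and $R\le C\langle\zeta\rangle$ by \eqref{eq:W}. Taking $N=r+n+3$ and using the Cauchy--Schwarz inequality, we get on $\{W_j\ge R\}$
\[
R^r\big|\widehat{K_{jk}v'}(\zeta)\big|\le C_r\langle\zeta\rangle^{r-N}\int\langle\zeta'\rangle^{-N}|\hat u_k(\zeta')|\,d\zeta'\le C_r\langle\zeta\rangle^{-n-3}\|u\|_w .
\]
The right side is square integrable in $\zeta$. Summing over the $O(1)$ indices $k\to j$ and taking the supremum over $j$ and $R$ gives \eqref{eq:LY}. Boundedness follows from \eqref{eq:sob}.
\end{proof}

\section{Proof of Theorem \ref{thm:weyl} on the Weyl law}\label{sec:proof}

Let $\gamma\in\R$. Consider the connected open set and the entire function
\[
\Omega:=\{z\in\C;\ \re z>\gamma,\ |\im z-\omega|<2\},\qquad G(z):=\int\theta(t)\,e^{t(z-i\omega)}dt .
\]
For $z\in\Omega$ and $t\in I$ we have $|(t-t_0)(\im z-\omega)|\le2\ell\le1$. Since $\cos1>\frac12$,
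\begin{equation}\label{eq:G}
|G(z)|\ge\frac12\int\theta(t)\,e^{t\re z}dt\ge2\rho\quad\text{on }\Omega,\qquad\text{where }\rho:=\tfrac14e^{-(t_0+1)|\gamma|}.
\end{equation}
The first inequality also shows that $G$ is not constant. We fix $r$, independently of $\omega$, so that $C_02^{-r}\le\rho/3$.

\subsection{Covering the image of the unit ball}

\begin{lem}\label{lem:cover}
There is an integer $q$, independent of $\omega$, such that the image under $\cG$ of the closed unit ball of $\cB$ is a union of at most $q^J$ sets of diameter at most $\rho$.
\end{lem}

\begin{proof}
Let $C_r$ be a constant for which both \eqref{eq:sob} and \eqref{eq:LY} hold. The set
\[
\mathcal K:=\{v\in H^{-r-1}(\R^{n+1});\ \supp v\subset Q,\ \|v\|_{H^{-r-1}}\le C_r\}
\]
does not depend on $\omega$. By Rellich's theorem it is relatively compact in $H^{-r-2}(\R^{n+1})$. Partition it into $q$ subsets of diameter at most $\rho/(3C_r)$ in that space.

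If $\|u\|\le1$, each of the $J$ pieces $u_j$ lies in $\mathcal K$. Sort the elements of the unit ball into at most $q^J$ classes, according to the subsets that contain their pieces. Two elements $u,u'$ of one class satisfy $\|u-u'\|\le2$ and $\|u-u'\|_w\le\rho/(3C_r)$. Hence
\[
\|\cG u-\cG u'\|\underset{\eqref{eq:LY}}{\le}\frac{2\rho}3+\frac\rho3=\rho .\qedhere
\]
\end{proof}

\subsection{Meromorphic extension of the resolvent in $\cB$}

We use the following consequence of Nussbaum's formula for the essential spectral radius \cite{Nu}. \emph{If a bounded operator $\cG$ on a complex Banach space maps the unit ball into a finite union of sets of diameter at most $\rho$, then $(\lambda-\cG)^{-1}$ is meromorphic on $\{|\lambda|>\rho\}$, with polar parts of finite rank.}

\begin{lem}\label{lem:states}
For every resonance $z_0\in\Omega$ we have $\mathcal E_{z_0}\subset\cB$.
\end{lem}

\begin{proof}
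Let $f\in C^\infty(M)$. For $\re z$ large, \eqref{eq:res} shows that $(z-A)^{-1}f\in H^r(M)\subset\cB$ and that
\[
(e^{tz}-\cL^t)(z-A)^{-1}f=\int_0^te^{(t-t')z}\cL^{t'}f\,dt' .
\]
Integrating against $\theta(t)e^{-i\omega t}dt$, we obtain $(G(z)-\cG)(z-A)^{-1}f=P(z)$, where $P$ is an entire function with values in $C^\infty(M)\subset\cB$. By Lemma \ref{lem:cover}, Nussbaum's theorem and \eqref{eq:G}, the operator $(G(z)-\cG)^{-1}$ on $\cB$ is meromorphic in $z\in\Omega$. The identity
\begin{equation}\label{eq:ext}
(z-A)^{-1}f=(G(z)-\cG)^{-1}P(z)
\end{equation}
holds for $z\in\Omega$ with $\re z$ large. By analytic continuation in $\mathcal D'(M)$ it holds on all of $\Omega$. The residues of the right side belong to $\cB$, and we conclude by \eqref{eq:Ez}.
\end{proof}

\begin{rem}
Formula \eqref{eq:ext} constructs the meromorphic extension of \eqref{eq:res} to $\Omega$, with polar parts of finite rank, without using Theorem \ref{thm:discrete}. That theorem serves only to identify the poles and residues with the usual resonances and resonant states.
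\end{rem}

\subsection{Comparison of volumes}

\begin{proof}[Proof of Theorem \ref{thm:weyl}]
Take any nonempty finite set of resonances in $\Omega$. Let $\mathcal E$ be the direct sum of their generalized eigenspaces and let $d:=\dim_\C\mathcal E$. By Lemma \ref{lem:states}, $\mathcal E\subset\cB$. On $\mathcal E$ we have $\cL^t=e^{tA}$ in the sense of matrices, so $\cG$ preserves $\mathcal E$ and $\cG|_{\mathcal E}=G(A|_{\mathcal E})$. By \eqref{eq:G},
\[
|\det\cG|_{\mathcal E}|\ge(2\rho)^d .
\]
Let $D:=\{u\in\mathcal E;\ \|u\|\le1\}$ and let $\vol$ be a Lebesgue measure on $\mathcal E\simeq\R^{2d}$. By Lemma \ref{lem:cover}, $\cG(D)$ is a union of at most $q^J$ subsets of $\mathcal E$ of diameter at most $\rho$. Each of them lies in a translate of $\rho D$. Therefore
\[
(2\rho)^{2d}\vol(D)\le|\det\cG|_{\mathcal E}|^2\vol(D)=\vol(\cG(D))\le q^J\rho^{2d}\vol(D).
\]
Thus $4^d\le q^J$, that is,
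\[
d\le\frac{\log q}{\log4}\,J\underset{\eqref{eq:J}}{\le}C\delta^{-n}\underset{\eqref{eq:delta}}{\le}C'\langle\omega\rangle^{\frac n{1+\beta_0}},
\]
with $C,C'$ depending on $\gamma$ but not on $\omega$. Since $\Omega$ contains the region in \eqref{eq:weyl}, the theorem is proved.
\end{proof}

\begin{rem}[Other moduli of continuity]
Suppose that $E_u\oplus E_s$ has a concave modulus of continuity $\mu$, with $\mu(\delta)\ge\delta$ for $\delta\le\ell$. In the proof of Lemma \ref{lem:phase}, the derivatives of $\Theta$ are then $O(\delta\mu(\delta))$. The rest of the argument is unchanged, and it bounds the left side of \eqref{eq:weyl} by $C\delta^{-n}$ for any $\delta\le\ell$ such that $|\omega|\delta\mu(\delta)\le1$. For instance, for a volume preserving Anosov flow in dimension three, $E_u\oplus E_s$ is Zygmund regular \cite{FH} and hence has modulus $O(\delta\log(1/\delta))$. The bound becomes $O(|\omega|\log|\omega|)$ as $|\omega|\to\infty$.
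\end{rem}

\end{document}
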